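\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theoremintro}{Theorem}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
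\newcommand{\calM}{\mathcal{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}

\title{A short proof of the equidistribution of curves\\ in hypersurfaces of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Burel's theorem that maps from a smooth projective complex curve to a smooth hypersurface $V\subset\PP^n$ of low degree $d$ satisfy Faisant's equidistribution principle. The proof needs only $n\geq 2d(d-1)$, instead of a bound exponential in $d$, and it yields an explicit error term. We follow the approach of Pugin, Sawin and Hase-Liu to the circle method, which rests on the dimensions of certain singular loci. The main new step is a Wronskian argument that bounds these dimensions in a few lines, in any genus.
\end{abstract}

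\tableofcontents

\section{Introduction}

\subsection{Background}

Let $f$ be a non-singular form of degree $d\geq2$ in $n+1$ variables, and let $V\subset\PP^n$ be its zero locus. When $f$ has integer coefficients and $n\geq2^d(d-1)$, Birch \cite{Bir62} counted its integral zeros by the circle method. Over $\mathbb{F}_q(t)$ the same method counts rational curves on $V$. Browning, Vishe and Sawin \cite{BV17,BS23} used this to prove that the spaces of rational curves on smooth hypersurfaces of low degree are irreducible of the expected dimension, and Hase-Liu \cite{HL24} treated curves of higher genus.

One can ask for more, namely for the asymptotic class of these spaces in a Grothendieck ring of varieties. Faisant's equidistribution principle \cite{Fai25} predicts that, once normalised, the class tends to a product of local densities, even when finitely many jets of the maps are constrained. Bilu and Browning \cite{BB25} built a motivic circle method, together with a weight topology suited to it, and proved the prediction in genus zero without jet conditions. Burel then obtained the general case.

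\begin{theorem*}[\cite{Bur26}, theorem 3, simplified]
Let $V\subset\PP^n_\C$ be a smooth hypersurface of degree $d$, where $d\geq3$ and $n\geq2^d(d-1)$, or $d=2$ and $n\geq8$. Maps from any smooth projective curve to $V$ equidistribute for the weight topology. The weight of the error term decreases at least linearly with the degree of the maps.
\end{theorem*}

The proof in \cite{Bur26} is the only one that we know of. Like the other results on hypersurfaces above, it relies on Weyl differencing. Over finite fields there is a second approach, proposed by Pugin \cite{Pug11} and carried out by Sawin \cite{Saw24} for diagonal forms, in which an exponential sum is bounded through the singular locus of its phase, by a theorem of Katz \cite{Kat99}. Hase-Liu recently made it work for arbitrary smooth hypersurfaces, in genus zero.

\begin{theorem*}[\cite{HL26}, theorem 1, simplified]
The analogue of Birch's asymptotic formula holds for smooth hypersurfaces of degree $d$ in $\PP^n$ over $\mathbb{F}_q(t)$ when $n\geq2d(d-1)$, the characteristic exceeds $d$, and $q$ is large enough.
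\end{theorem*}

His bound for the singular loci combines a study of the pivots of Hankel matrices with a weighted degeneration of the Jacobian ideal. We observe that in characteristic zero both steps can be replaced by the non-vanishing of a Wronskian, on a curve of any genus. Together with a direct treatment of the main term, this gives a short proof of Burel's theorem, valid in Hase-Liu's range.

\subsection{Our framework}\label{framework}

Throughout, $V=\{f=0\}\subset\PP^n_\C$ is a smooth hypersurface of degree $d$, with
\[
d\geq2\qquad\text{and}\qquad n\geq2d(d-1).
\]
Thus $\nabla f$ vanishes only at the origin. We fix a smooth projective connected complex curve $\scrC$ of genus $g$, with Jacobian $J(\scrC)$, and an effective divisor $\scrS=\sum_p l_p\,p$ of degree $l\geq0$. Its support is $|\scrS|$, and $U:=\scrC\smallsetminus|\scrS|$. For each $p\in|\scrS|$ let $W_p\subset\Hom(l_p\,p,V)$ be a non-empty constructible set of jets, and put $W:=\prod_pW_p$.

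The space $\Hom^e(\scrC,V|W)$ parametrises the maps $\varphi:\scrC\to V$ of degree $e$ with $\varphi|_\scrS\in W$. It lies over $\Pic^e(\scrC)\times W\simeq J(\scrC)\times W$ by $\varphi\mapsto(\varphi^*\mathcal{O}(1),\varphi|_\scrS)$.

For a variety $T$, let $\scrM_T$ be the Grothendieck ring of $T$-varieties with the class $\LL$ of the affine line inverted. Its completion for the weight function $w_T$ is $\widehat{\scrM}_T$. Weights and motivic Euler products are reviewed in section \ref{preli}. The main terms involve
\[
c:=(1-\LL^{-1})\frac{[V]}{\LL^{n-1}},\qquad
\scrP:=\prod_{x\in U}c,\qquad
\zeta_U(t):=\sum_{k\geq0}[\Sym^kU]\,t^k .
\]
We also set
\[
m:=n-d+1,\qquad \xi_e:=me-n(g-1)-nl,\qquad \gamma:=2g+l,
\]
and, for the error terms,
\[
\kappa:=\frac{n+1}{d-1}-2d,\qquad \rho(e):=-\kappa e+(3n+1)(2g+l)+5 .
\]
The hypothesis on $n$ says that $\kappa>0$. Note also that $\kappa\leq n+1-2d$.

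As in \cite{Bur26}, we first allow base points. A \emph{datum of degree $e$} over a variety $T$ is a pair $(L,\bw)$, where $L$ is a line bundle on $\scrC\times T$ of degree $e$ on the fibres, and $\bw\in H^0(\scrS\times T,L)^{n+1}$ vanishes nowhere and satisfies $f(\bw)=0$. Its \emph{naive space} is the $T$-variety with fibres
\[
\calM(L,\bw):=\left\{\bu\in H^0(\scrC,L)^{n+1}\ \middle|\ f(\bu)=0,\ \bu|_\scrS=\bw\right\}.
\]

\subsection{Results}

\begin{theoremintro}\label{th_naive}
For every datum $(L,\bw)$ of degree $e\geq0$ over a variety $T$,
\[
w_T\left(\LL^{-\xi_e}[\calM(L,\bw)]-\scrP\,\zeta_U(\LL^{-m})\right)\leq\rho(e).
\]
\end{theoremintro}

Removing the base points leads to the main theorem.

\begin{theoremintro}[Equidistribution]\label{th_main}
Let $d\geq2$ and $n\geq2d(d-1)$. For every $e\geq0$ we have, in $\widehat{\scrM}_{J(\scrC)\times W}$,
\begin{equation}\label{main_rel}
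\LL^{-(\xi_e-1+l)}[\Hom^e(\scrC,V|W)]=(1-\LL^{-1})^{\#|\scrS|-1}\prod_{x\in U}\left((1-\LL^{-1})\frac{[V]}{\LL^{n-1}}\right)+\mathcal{E}_e,
\end{equation}
with
\[
w_{J(\scrC)\times W}(\mathcal{E}_e)\leq\rho(e)=-\left(\frac{n+1}{d-1}-2d\right)e+(3n+1)(2g+l)+5 .
\]
Consequently, in $\widehat{\scrM}_\C$,
\begin{multline}\label{main_abs}
\LL^{-(me-(n-1)(g-1))}[\Hom^e(\scrC,V|W)]\\
=\frac{1}{1-\LL^{-1}}\cdot\frac{[J(\scrC)]}{\LL^g}\cdot\scrP\cdot\prod_{p\in|\scrS|}\left((1-\LL^{-1})\frac{[W_p]}{\LL^{(n-1)l_p}}\right)+\LL^{-g-(n-1)l}\mathcal{E}_e,
\end{multline}
and the last term has weight at most $\rho(e)$. So $(V,\scrC)$ satisfies the equidistribution principle for the weight topology, with no subvariety of $V$ removed.
\end{theoremintro}

Since $2d\leq2^d$, this contains theorem 3 of \cite{Bur26}, with constants $(a'_0,a'_1,a'_2,a'_3)=(-\kappa,\,6n+2,\,3n+1,\,5)$. The usual geometric consequence extends to the same range.

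\begin{corollaryintro}\label{corol}
If $\rho(e)<0$, then for every $\phi\in\Hom(\scrS,V)$ the space $\Hom^e(\scrC,V|\{\phi\})$ is irreducible of dimension $me-(n-1)(g-1+l)$.
\end{corollaryintro}

The proof differs from that of \cite{Bur26} in three places.
\begin{itemize}
\item Weyl differencing, the two shrinking lemmas, and the slope theory and geometry of numbers behind them give way to a Lefschetz estimate and to the Wronskian argument of lemma \ref{wronskian}. Varieties with exponentials are not used.
\item The major arcs are summed over all linear forms that factor through a divisor, rather than over the primitive ones. The resulting series is visibly an Euler product, so no multiplicativity of exponential sums has to be proved.
\item Base points are removed by an induction on $e$. It takes the place of motivic inclusion-exclusion, and the circle method no longer has to carry additional vanishing conditions.
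\end{itemize}

Several ingredients are borrowed. The motivic setting and the recursion for jets come from \cite{BB25}, and the relative formulation with jet conditions from \cite{Bur26}. The degree of a linear form and lemma \ref{factor} come from \cite{HL24}. Proposition \ref{lefschetz} is a Hodge-theoretic version of Katz's estimate. Lemma \ref{rank} adapts to any genus the computation of the multiplication rank in \cite{HL26}, where the global estimate is also used, as here, to bound the singular series. We prove all these statements. From the literature we take only general facts on curves, Hodge theory and Grothendieck rings, and the classical Lefschetz theorems. The Wronskian argument needs characteristic zero, so it does not recover the theorem of \cite{HL26}.

\subsection{Structure of the paper}

Section \ref{preli} `Preliminaries' recalls weights and Euler products and proves the Lefschetz estimate. Section \ref{circle} `Circle method' proves theorem \ref{th_naive}. Section \ref{morphisms} `The space of morphisms' deduces theorem \ref{th_main} and corollary \ref{corol}.

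\section{Preliminaries}\label{preli}

\subsection{Grothendieck rings and weights}

Constructible sets are treated as finite disjoint unions of varieties. We think of an element of $\scrM_T$ as a function on $T$. Pull-backs are left out of the notation, and the push-forward of $a$ along $T'\to T$ is written $\sum_{x\in T'}a(x)$. We use two standard ways of proving identities.
\begin{itemize}
\item An identity in $\scrM_T$ holds if it holds over the residue field of each point of the scheme $T$ (\cite{CLL16}, lemma 1.1.8).
\item A $T$-morphism that is bijective on complex points is a piecewise isomorphism, so its source and target have the same class.
\end{itemize}

The weight function of \cite{BB25}, section 4, is read on the Hodge realisation $\chi_T$, the ring morphism that sends $[\pi:X\to T]$ to the class of $\pi_!\Q_X$ in the Grothendieck ring of mixed Hodge modules on $T$. We use it in the following form. One has $w_T(a)\leq r$ when $T$ can be cut into finitely many smooth strata, on each of which $\chi_T(a)$ is an integer combination of polarisable variations of pure Hodge structure of weights at most $r$. Over a point we write $w$.

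Pull-back does not increase weights, and
\[
w_T(a+b)\leq\max(w_T(a),w_T(b)),\qquad w_T(ab)\leq w_T(a)+w_T(b),\qquad w(\LL^k)=2k .
\]
Let $\mathcal{V}$ be a variation of weight $r$ on $T'$, and let $\pi:T'\to T$ be a morphism. By Saito's theory \cite{Sai90}, $R^i\pi_!\mathcal{V}$ is, on suitable strata, a variation of mixed Hodge structure of weights at most $r+i$. Its stalks are the groups $H^i_c$ of the fibres. Hence, if the fibres of $\pi$ have dimension at most $k$,
\begin{equation}\label{push}
w_T\Big(\sum_{x\in T'}a(x)\Big)\leq w_{T'}(a)+2k .
\end{equation}
These rules extend to the separated completions $\widehat{\scrM}_T$. There a series converges as soon as the weights of its terms tend to $-\infty$, and $\LL-1$ has an inverse of weight $-2$.

\begin{remark}
Over a base one may instead measure the weights of the pure Hodge modules that make up $\chi_T(a)$, with or without subtracting the dimensions of their supports. This increases $w_T(a)$ by at most $\dim T$. Since $\dim(J(\scrC)\times W)\leq g+(n-1)l$, such a change of convention would only affect the coefficients of $g$ and $l$ in theorem \ref{th_main}.
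\end{remark}

\subsection{Motivic Euler products}

The Kapranov zeta function extends to a group morphism $a\mapsto\zeta_a(t)=\sum_k\Sym^k(a)\,t^k$ from $\scrM_\C$ to $1+t\scrM_\C[[t]]$, with $\zeta_{\LL a}(t)=\zeta_a(\LL t)$. The Hodge realisation commutes with symmetric powers, so
\begin{equation}\label{sym}
w(\Sym^k(a))\leq k\,w(a)\qquad(k\geq1).
\end{equation}

We need Bilu's motivic Euler products \cite{Bil23} only when the factors do not depend on the point. They then agree with the power structure of \cite{GLM04} (see \cite{BDH22}, subsection 2.3), which has the following two descriptions. First, each $F\in1+t\scrM_\C[[t]]$ is uniquely of the form $\prod_{i\geq1}\zeta_{a_i}(t^i)$, and
\begin{equation}\label{euler_alg}
\prod_{x\in U}F(t)=\prod_{i\geq1}\zeta_{[U]a_i}(t^i).
\end{equation}
In particular the Euler product is multiplicative in $F$ and commutes with $t\mapsto\LL^jt$, and $\prod_{x\in U}(1-\LL^jt^i)^{-1}=\zeta_U(\LL^jt^i)$. Second, for quasi-projective varieties $X_i$,
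\begin{equation}\label{euler_geo}
\prod_{x\in U}\Big(1+\sum_{i\geq1}[X_i]t^i\Big)=\sum_{k\geq0}t^k\sum_{Z\in\Sym^kU}\Big[\prod_{i\geq1}\Hom(Z_i,X_i)\Big],
\end{equation}
where $Z=\sum_i iZ_i$ with the $Z_i$ reduced and disjoint. The inner sum is the class of the space of effective divisors of degree $k$ in which each point of multiplicity $i$ carries a label in $X_i$.

As in \cite{BB25,Bur26}, a product $\prod_{x\in U}b$ without a variable means the value at $t=1$ of $\prod_{x\in U}(1+(b-1)t)$. The next lemma lets us evaluate a product factor by factor; compare \cite{BH21}, subsection 6.4.

\begin{lemma}\label{evaluation}
Let $F=1+b_1t+\dots+b_rt^r\in\scrM_\C[t]$, with $w(b_i)\leq-3$ for all $i$. Then $\prod_{x\in U}F(t)$ converges at $t=1$. Its value is $\prod_{x\in U}F(1)$, and differs from $1$ by a class of negative weight.
\end{lemma}

\begin{proof}
For $w(a)<0$ put $\Exp(a):=\zeta_a(1)$. By (\ref{sym}) this converges, and $w(\Exp(a)-1)=w(a)$. So $\Exp$ extends to a continuous injective group morphism from the classes of negative weight in $\widehat{\scrM}_\C$ to $\widehat{\scrM}_\C^\times$.

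Write $F=\prod_i\zeta_{a_i}(t^i)$, and set $b_i=0$ for $i>r$. Then $b_i-a_i$ is a sum of products $\prod_{j<i}\Sym^{k_j}(a_j)$ with $\sum_j jk_j=i$. By induction, $w(a_i)\leq-3\lceil i/r\rceil$, and therefore $w([U]a_i)\leq-\lceil i/r\rceil$. When $\prod_i\zeta_{a_i}(t^i)$ and (\ref{euler_alg}) are expanded, every term of degree $k$ thus has weight at most $-k/r$. We may therefore set $t=1$ and rearrange. With $a:=\sum_ia_i$ we get
\[
F(1)=\Exp(a),\qquad \Big(\prod_{x\in U}F(t)\Big)_{|t=1}=\Exp([U]a).
\]
By injectivity of $\Exp$, the second value depends only on $F(1)$. It is therefore unchanged when $F$ is replaced with $1+(F(1)-1)t$.
\end{proof}

By the Lefschetz hyperplane theorem and Poincar\'e duality, $w([V]-[\PP^{n-1}])\leq n-1$. As $c=1-\LL^{-n}+(\LL-1)\LL^{-n}([V]-[\PP^{n-1}])$ and $n\geq4$, we find
\begin{equation}\label{weight_c}
w(c-1)\leq1-n\leq-3 .
\end{equation}
So $\scrP$ is well defined and $w(\scrP-1)<0$.

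\subsection{A Lefschetz estimate}

\begin{proposition}\label{lefschetz}
Let $G$ be a family of polynomials of degree at most $d$ on $\mathbb{A}^N$, parametrised by a variety $T$, and let $G_d$ be its homogeneous part of degree $d$. Suppose that over each complex point of $T$ the cone $\{\nabla G_d=0\}$ has codimension at least $h$. Then
\[
w_T\left(\LL^{1-N}[\{G=0\}]-1\right)\leq3-h .
\]
\end{proposition}

\begin{proof}
The weight is always at most $2$, so we may assume that $h$ is an integer and $h\geq2$.

Let $F$ be a form of degree $d$ on $\C^{M+1}$ whose critical cone has codimension at least $h$, and put $\Omega_F:=\PP^M\smallsetminus\{F=0\}$. A general linear subspace $P\subset\PP^M$ of dimension $h-1$ avoids $\{\nabla F=0\}$, so it meets $\{F=0\}$ in a smooth hypersurface of $P$, by Bertini's theorem. The Gysin sequence and the Lefschetz hyperplane theorem give $H^i(\Omega_F\cap P,\Q)=0$ for $0<i<h-1$. The Zariski--Lefschetz theorem \cite{HaL73} states that the complement of any projective hypersurface has the same cohomology as its section by a general linear subspace $P$, in degrees less than $\dim P$. By Poincar\'e duality on $\Omega_F$,
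\[
H^i_c(\Omega_F,\Q)=0\qquad\text{for }2M-h+1<i<2M .
\]
For a family $\pi:\Omega_F\to T$ of such complements, $R^i\pi_!\Q$ thus vanishes in this range. Moreover $\pi$ is smooth with connected fibres, so the trace identifies $R^{2M}\pi_!\Q$ with $\Q(-M)$. Hence
\[
w_T([\Omega_F]-\LL^M)\leq2M-h+1 .
\]

This applies to $G_d$, with $M=N-1$. It also applies to the degree $d$ homogenisation $\widehat G$ of $G$, with $M=N$. Indeed, the critical cone of $\widehat G$ meets the hyperplane at infinity inside that of $G_d$, so it has dimension at most $N-h+1$. Finally $[\{G=0\}]=\LL^N-[\Omega_{\widehat G}]+[\Omega_{G_d}]$, so that $[\{G=0\}]-\LL^{N-1}$ has weight at most $2N-h+1$.
\end{proof}

\section{Circle method}\label{circle}

In this section we prove theorem \ref{th_naive}. Fix a datum $(L,\bw)$ of degree $e$ over $T$. Until the final proof we assume that
\[
\eta:=e-\gamma=e-l-2g\geq0 .
\]
All constructions take place over $T$, which we omit from the notation and stratify whenever convenient. Dimensions are those of the fibres over $T$, and $H^0(L)$ stands for $H^0(\scrC,L)$.

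\subsection{Initialisation}

Put $\calB:=L^{\otimes d}(-\scrS)$ and
\[
A:=\left\{\bu\in H^0(L)^{n+1}\ \middle|\ \bu|_\scrS=\bw\right\},\qquad B:=H^0(\calB).
\]
By Riemann--Roch, $A$ is an affine space under $H^0(L(-\scrS))^{n+1}$, of dimension $N:=(n+1)(e-l-g+1)$, and $\dim B=de-l-g+1=N-\xi_e$. Since $f(\bw)=0$, the form $f$ maps $A$ to $B$, and $\calM(L,\bw)$ is the fibre over $0$. For $\alpha\in B^\vee$ set
\[
S(\alpha):=\frac{\LL^{1-N}\,[\{\bu\in A\mid\alpha(f(\bu))=0\}]-1}{\LL-1}.
\]
This defines an element of $\widehat{\scrM}_{B^\vee}$. Over a finite field it would be the usual normalised exponential sum, averaged over the non-zero multiples of $\alpha$.

\begin{lemma}[orthogonality]\label{orth}
For a family of subspaces $\Lambda\subset B^\vee$ of dimension $k$,
\[
\sum_{\alpha\in\Lambda}S(\alpha)=\LL^{k-N}\,[\{\bu\in A\mid f(\bu)\in\Lambda^\perp\}].
\]
In particular $\LL^{-\xi_e}[\calM(L,\bw)]=\sum_{\alpha\in B^\vee}S(\alpha)$.
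\end{lemma}

\begin{proof}
Let $X$ be the variety on the right. Projecting to $A$, we see that the pairs $(\bu,\alpha)\in A\times\Lambda$ with $\alpha(f(\bu))=0$ have class $\LL^k[X]+\LL^{k-1}(\LL^N-[X])$. Multiply by $\LL^{1-N}$, subtract $\LL^k$ and divide by $\LL-1$.
\end{proof}

\subsection{Factorisation of linear forms}

For an effective divisor $Z$ on $\scrC$, let $\Lambda_Z\subset B^\vee$ be the annihilator of $H^0(\calB(-Z))$. It consists of the linear forms that factor through restriction to $Z$. We have $\dim\Lambda_Z\leq\deg Z$, with equality if $\deg Z\leq\eta$. Define
\[
\deg\alpha:=\min\{\deg Z\mid\alpha\in\Lambda_Z\}.
\]

\begin{lemma}[after \cite{HL24}, lemmas 12 and 13]\label{factor}
Let $\alpha\in B^\vee$.
\begin{enumerate}
\item One has $\deg\alpha\leq de/2+g+1$.
\item If $\deg\alpha\leq\eta$, there is an effective divisor $Z_\alpha$ of degree $\deg\alpha$ such that, for $\deg Z\leq\eta$, one has $\alpha\in\Lambda_Z$ if and only if $Z\geq Z_\alpha$.
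\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $D$ be a divisor of degree $\lfloor de/2\rfloor+g+1$. Then $h^0(\mathcal{O}(D))\geq\lfloor de/2\rfloor+2$, whereas $h^0(\calB(-D))\leq\lceil de/2\rceil$. So some non-zero $s\in H^0(\mathcal{O}(D))$ satisfies $\alpha(s\cdot H^0(\calB(-D)))=0$. This says that $\alpha\in\Lambda_Z$, where $Z$ is the zero divisor of $s$.

2. Choose $Z_\alpha$ of minimal degree with $\alpha\in\Lambda_{Z_\alpha}$, and suppose that $\alpha\in\Lambda_Z$ with $\deg Z\leq\eta$. In the exact sequence
\[
0\to\calB(-\max(Z,Z_\alpha))\to\calB(-Z)\oplus\calB(-Z_\alpha)\to\calB(-\min(Z,Z_\alpha))\to0,
\]
the first bundle has degree at least $2e-l-2\eta\geq4g$, so its $H^1$ vanishes. Hence $\alpha\in\Lambda_{\min(Z,Z_\alpha)}$, and minimality gives $Z\geq Z_\alpha$. The converse is clear.
\end{proof}

The forms of degree $\delta$ make up a constructible set of dimension at most $2\delta$, since it is covered by the $\Lambda_Z$ with $Z\in\Sym^\delta\scrC$. Lemma \ref{orth} gives the finite decomposition
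\begin{equation}\label{decomp}
\LL^{-\xi_e}[\calM(L,\bw)]=\sum_{\delta\geq0}\Gamma_\delta,\qquad\text{where }\Gamma_\delta:=\sum_{\deg\alpha=\delta}S(\alpha)\in\widehat{\scrM}_T .
\end{equation}
The terms with $\delta\leq\eta$ are the \emph{major arcs}, and the others are the \emph{minor arcs}.

\subsection{Singular loci}

The following lemma is the heart of the proof.

\begin{lemma}\label{wronskian}
Let $K\subset H^0(L^{\otimes(d-1)})$ be any subspace, of dimension $r$. The cone
\[
\Sigma_K:=\left\{\bu\in H^0(L)^{n+1}\ \middle|\ \partial_if(\bu)\in K\text{ for all }i\right\}
\]
has dimension at most $(n+1)\lceil r/(d-1)\rceil$.
\end{lemma}

\begin{proof}
On a small disc in $\scrC$, a basis of $K$ is given by $r$ linearly independent holomorphic functions. Their Wronskian is non-zero at some point $x$. So no non-zero element of $K$ vanishes to order at least $r$ at $x$.

Let $j:=\lceil r/(d-1)\rceil$, and suppose that $\bu\in\Sigma_K$ vanishes to order at least $j$ at $x$. Each $\partial_if(\bu)\in K$ then vanishes to order at least $(d-1)j\geq r$, so it is zero. As $f$ is non-singular, $\bu=0$. The closed cone $\Sigma_K$ therefore meets a linear subspace of codimension at most $(n+1)j$ only at the origin, whence $\dim\Sigma_K\leq(n+1)j$.
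\end{proof}

The degree $d$ part of the polynomial $\alpha\circ f$ on $A$ is $\bv\mapsto\alpha(f(\bv))$, for $\bv\in H^0(L(-\scrS))^{n+1}$. Its differential at $\bv$ is $\bv'\mapsto\sum_i\alpha(\partial_if(\bv)\,v'_i)$. So its critical cone is contained in $\Sigma_{K_\alpha}$, where
\[
K_\alpha:=\left\{q\in H^0(L^{\otimes(d-1)})\ \middle|\ \alpha(qv)=0\text{ for all }v\in H^0(L(-\scrS))\right\}.
\]

\begin{lemma}\label{rank}
If $\deg\alpha=\delta$, then $\dim K_\alpha\leq(d-1)e-\min(\delta,e)+3g+l+1$.
\end{lemma}

\begin{proof}
Write $\alpha=\beta(\,\cdot\,|_Z)$, with $\deg Z=\delta$ and $\beta$ a linear form on $H^0(\calB|_Z)$. A non-zero $\mathcal{O}_Z$-submodule of $H^0(\calB|_Z)$ is the kernel of restriction to a smaller divisor, so $\beta$ vanishes on none of them. The pairing $(q,v)\mapsto\beta(qv)$ between $H^0(L^{\otimes(d-1)}|_Z)$ and $H^0(L(-\scrS)|_Z)$ is therefore perfect.

Under this pairing the image of $K_\alpha$ is orthogonal to the image of $H^0(L(-\scrS))$, which has codimension at most $h^1(L(-\scrS-Z))$. Hence
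\[
\dim K_\alpha\leq h^0(L^{\otimes(d-1)}(-Z))+h^1(L(-\scrS-Z)).
\]
A line bundle of degree $k$ has $h^0\leq\max(0,k+1)$ and $h^1\leq\max(0,2g-1-k)$. Lemma \ref{factor} gives $\delta\leq(d-1)e+g+1$, so the first term is at most $(d-1)e-\delta+g+1$. The second is at most $\max(0,\delta-e)+2g+l$.
\end{proof}

\begin{proposition}\label{bound}
For every $\delta\geq0$,
\[
w_T(\Gamma_\delta)\leq-\kappa\min(\delta,e)+(2n+4)\gamma+5 .
\]
\end{proposition}

\begin{proof}
Let $\deg\alpha=\delta$. By the last two lemmas, the critical cone of $\bv\mapsto\alpha(f(\bv))$ has dimension at most
\[
(n+1)\left(e-\frac{\min(\delta,e)}{d-1}+3g+l+1\right)=N-h,\qquad\text{where }h:=\frac{n+1}{d-1}\min(\delta,e)-2(n+1)\gamma .
\]
By proposition \ref{lefschetz}, $S(\alpha)$ has weight at most $1-h$ over the set of forms of degree $\delta$. Then (\ref{push}) gives $w_T(\Gamma_\delta)\leq4\delta+1-h$. Finally $4\delta\leq2d\min(\delta,e)+2\gamma+4$. This is clear if $\delta\leq e$, and it follows from the first part of lemma \ref{factor} otherwise.
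\end{proof}

\subsection{Major arcs}

Let $\tilde V\subset\mathbb{A}^{n+1}$ be the affine cone $\{f=0\}$. For $i\geq0$ let $\tilde V_i$ be the variety of solutions of $f=0$ in $(\C[z]/z^i)^{n+1}$, and put $\lambda_i:=\LL^{-ni}[\tilde V_i]$. Define classes $\sigma_\delta\in\scrM_\C$, which do not depend on the datum, by
\[
\sum_{\delta\geq0}\sigma_\delta t^\delta:=\prod_{x\in U}\Big((1-t)\sum_{i\geq0}\lambda_it^i\Big).
\]
We use Hensel's lemma in the following form. If $i\geq1$ and $\by$ is a solution modulo $z^i$ with $\by(0)\neq0$, then $\nabla f(\by(0))\neq0$, so the lifts of $\by$ to a solution modulo $z^{i+1}$ form an affine space of dimension $n$.

\begin{proposition}\label{major}
For $\delta\leq\eta$ one has $\Gamma_\delta=\sigma_\delta$.
\end{proposition}

\begin{proof}
For $k\leq\eta$ we compute $\Theta_k:=\sum_{Z\in\Sym^k\scrC}\sum_{\alpha\in\Lambda_Z}S(\alpha)$ in two ways. By lemma \ref{factor}, the divisors $Z$ that occur with a given $\alpha$ of degree $\delta\leq k$ are the $Z_\alpha+D$ with $D\in\Sym^{k-\delta}\scrC$. Hence
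\begin{equation}\label{theta1}
\sum_{k\leq\eta}\Theta_kt^k\equiv\zeta_\scrC(t)\sum_{\delta\geq0}\Gamma_\delta t^\delta\pmod{t^{\eta+1}}.
\end{equation}

Now work over the residue field of a point of $T\times\Sym^k\scrC$, with divisor $Z$. Since $\deg L(-\scrS-Z)\geq2g$, restriction maps $A$ onto the affine space
\[
A_Z:=\left\{\by\in H^0(L|_{\scrS+Z})^{n+1}\ \middle|\ \by|_\scrS=\bw\right\},
\]
of dimension $(n+1)k$. By lemma \ref{orth},
\[
\sum_{\alpha\in\Lambda_Z}S(\alpha)=\LL^{-nk}\,[\{\by\in A_Z\mid f(\by)=0\}].
\]
Write $Z=Z'+Z''$, with $Z'$ supported on $|\scrS|$ and $Z''$ on $U$, and trivialise $L$ on the finite scheme $\scrS+Z$. A solution $\by$ consists of a solution on $\scrS+Z'$ that lifts $\bw$, together with a solution on $Z''$. By Hensel's lemma, the former have class $\LL^{n\deg Z'}$. The latter form the variety $\Hom(Z'',\tilde V)$.

Write $Z''=\sum_i iZ_i$ with the $Z_i$ reduced and disjoint. In characteristic zero the $Z_i$ are \'etale, so $iZ_i\simeq Z_i\times\Spec\C[z]/z^i$ and $\Hom(Z'',\tilde V)\simeq\prod_i\Hom(Z_i,\tilde V_i)$. We obtain
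\[
\sum_{\alpha\in\Lambda_Z}S(\alpha)=\LL^{-n\deg Z''}\Big[\prod_{i\geq1}\Hom(Z_i,\tilde V_i)\Big].
\]
Summing over $Z'$ and $Z''$, and using (\ref{euler_geo}) with $\LL^{-n}t$ in place of $t$, gives
\begin{equation}\label{theta2}
\sum_{k\leq\eta}\Theta_kt^k\equiv(1-t)^{-\#|\scrS|}\prod_{x\in U}\Big(\sum_{i\geq0}\lambda_it^i\Big)\pmod{t^{\eta+1}}.
\end{equation}
To conclude, divide (\ref{theta1}) and (\ref{theta2}) by $\zeta_\scrC(t)=(1-t)^{-\#|\scrS|}\prod_{x\in U}(1-t)^{-1}$.
\end{proof}

\begin{proposition}[singular series]\label{singular}
The series $\sum_{\delta\geq0}\sigma_\delta$ converges to $\scrP\,\zeta_U(\LL^{-m})$.
\end{proposition}

\begin{proof}
Let $i\geq1$. By Hensel's lemma, the $\by\in\tilde V_i$ with $\by(0)\neq0$ have class $(\LL-1)[V]\LL^{n(i-1)}=\LL^{ni}c$. The other solutions are the $z\by'$, where $\by'$ is taken modulo $z^{i-1}$ and $z^df(\by')\equiv0\pmod{z^i}$. Their class is $\LL^{(n+1)(i-1)}$ if $i<d$, and $\LL^{(n+1)(d-1)}[\tilde V_{i-d}]$ if $i\geq d$. Thus
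\[
\lambda_0=1,\qquad\lambda_i=c+\LL^{i-n-1}\quad(0<i<d),\qquad\lambda_i=c+\LL^{-m}\lambda_{i-d}\quad(i\geq d).
\]
Equivalently,
\[
(1-t)\sum_{i\geq0}\lambda_it^i=\frac{F(t)}{1-\LL^{-m}t^d},\qquad\text{where }F(t):=1+(c-1)t+(1-t)\sum_{i=1}^{d-1}\LL^{i-n-1}t^i .
\]
So $\sum_\delta\sigma_\delta t^\delta=\zeta_U(\LL^{-m}t^d)\prod_{x\in U}F(t)$. The first factor converges at $t=1$ because $m\geq2$. By (\ref{weight_c}), lemma \ref{evaluation} applies to the second, and $F(1)=c$.
\end{proof}

\subsection{Minor arcs and conclusion for the naive spaces}

\begin{proof}[Proof of theorem \ref{th_naive}]
We first bound $\sigma_\delta$. There are data of every degree over a point, since there are constant maps $\scrS\to V$. Applying propositions \ref{major} and \ref{bound} to one of degree $\delta+\gamma$, we get
\[
w(\sigma_\delta)\leq-\kappa\delta+(2n+4)\gamma+5\qquad\text{for all }\delta\geq0 .
\]

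Suppose that $e\geq\gamma$. By (\ref{decomp}) and propositions \ref{major} and \ref{singular},
\[
\LL^{-\xi_e}[\calM(L,\bw)]-\scrP\,\zeta_U(\LL^{-m})=\sum_{\delta>\eta}(\Gamma_\delta-\sigma_\delta).
\]
By proposition \ref{bound} and the bound above, each term has weight at most $-\kappa(e-\gamma)+(2n+4)\gamma+5$. This is at most $\rho(e)$, because $\kappa\leq n-3$.

If $0\leq e<\gamma$, the trivial bound suffices. We have $w(\scrP\,\zeta_U(\LL^{-m}))\leq0$ and $h^0(L)\leq e+1$, so the weight in question is at most
\[
2(n+1)(e+1)-2\xi_e=2de+2n(g+l)+2 .
\]
This is at most $\rho(e)$, because $2de+\kappa e\leq(n+1)\gamma$.
\end{proof}

\section{The space of morphisms}\label{morphisms}

\subsection{Removing base points}

For a datum $(L,\bw)$ of any degree $e\in\mathbb{Z}$, let $\calH(L,\bw)\subset\calM(L,\bw)$ be the set of those $\bu$ that vanish nowhere on $\scrC$, and put
\[
E(L,\bw):=\LL^{-\xi_e}[\calH(L,\bw)]-\scrP .
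\]

\begin{proposition}\label{bpf}
For every datum of degree $e$ over a variety $T$, one has $w_T(E(L,\bw))\leq\rho(e)$.
\end{proposition}

\begin{proof}
We argue by induction on $e$, for all bases $T$ at once. If $e<0$, then $\calH(L,\bw)$ is empty and $w(\scrP)\leq0\leq\rho(e)$.

Let $e\geq0$. The common zero divisor $D$ of a non-zero $\bu\in\calM(L,\bw)$ is supported on $U$. For any such divisor $L(-D)|_\scrS=L|_\scrS$, so $(L(-D),\bw)$ is a datum of degree $e-k$ over $T\times\Sym^kU$. Sorting the $\bu$ according to $D$ gives
\[
[\calM(L,\bw)\smallsetminus\{0\}]=\sum_{k\geq0}\ \sum_{D\in\Sym^kU}[\calH(L(-D),\bw)].
\]
Since $\xi_{e-k}=\xi_e-mk$, it follows that
\[
\LL^{-\xi_e}[\calM(L,\bw)\smallsetminus\{0\}]-\scrP\,\zeta_U(\LL^{-m})=E(L,\bw)+\sum_{k\geq1}\LL^{-mk}\sum_{D\in\Sym^kU}E(L(-D),\bw).
\]
Recall that $\kappa\leq n+1-2d\leq m-1$. Removing the point $0$, if it is present, changes the left-hand side by $\LL^{-\xi_e}$, of weight $-2\xi_e\leq\rho(e)$. So the left-hand side has weight at most $\rho(e)$ by theorem \ref{th_naive}. By induction and (\ref{push}), the term of index $k\geq1$ on the right has weight at most
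\[
-2mk+2k+\rho(e-k)=\rho(e)-(2m-2-\kappa)k\leq\rho(e).
\]
Hence $E(L,\bw)$ satisfies the same bound.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of theorem \ref{th_main}]
Put $T_0:=\Pic^e(\scrC)\times W$, and choose a Poincar\'e bundle on $\scrC\times\Pic^e(\scrC)$. Let $T\to T_0$ have as fibre over $(L,\phi)$ the set of nowhere vanishing $\bw\in H^0(L|_\scrS)^{n+1}$ that define the map $\phi:\scrS\to V$. This is the set of isomorphisms $\phi^*\mathcal{O}(1)\simeq L|_\scrS$. Over any residue field both bundles are trivial, so the fibre is isomorphic to the unit group of $\prod_p\C[z]/z^{l_p}$. Thus $T$ has relative dimension $l$, and
\[
[T]=\LL^l(1-\LL^{-1})^{\#|\scrS|}\quad\text{in }\scrM_{T_0}.
\]

There is a tautological datum $(L,\bw)$ over $T$. The fibre of $\calH(L,\bw)\to\Hom^e(\scrC,V|W)$ over $\varphi$ is the $\mathbb{G}_m$-torsor of isomorphisms $\varphi^*\mathcal{O}(1)\simeq L$, which is trivial by Hilbert's theorem 90. Therefore, over $T_0$,
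\[
(\LL-1)[\Hom^e(\scrC,V|W)]=\LL^{\xi_e}\Big(\LL^l(1-\LL^{-1})^{\#|\scrS|}\scrP+\sum_{(L,\bw)\in T}E(L,\bw)\Big).
\]
The last sum has weight at most $\rho(e)+2l$, by proposition \ref{bpf} and (\ref{push}). Dividing by $(1-\LL^{-1})\LL^{\xi_e+l}$ gives (\ref{main_rel}), with $w_{T_0}(\mathcal{E}_e)\leq\rho(e)$.

To obtain (\ref{main_abs}), push forward to a point and multiply by $\LL^{-g-(n-1)l}$. As $V$ is smooth, $\dim T_0\leq g+(n-1)l$, so the new error term still has weight at most $\rho(e)$. Since $\kappa>0$, it tends to $0$ as $e\to\infty$.
\end{proof}

\subsection{Dimension and irreducibility}

The last deduction is the same as in \cite{BB25} and \cite{Bur26}.

\begin{proof}[Proof of corollary \ref{corol}]
Let $X:=\Hom^e(\scrC,V|\{\phi\})$ and $\Delta:=\xi_e-1+l+g=me-(n-1)(g-1+l)$. Push (\ref{main_rel}) forward to a point, with $W=\{\phi\}$. The classes $\scrP$, $\LL^{-g}[J(\scrC)]$ and $1-\LL^{-1}$ differ from $1$ by classes of negative weight, and $\rho(e)<0$. Hence $w(\LL^{-\Delta}[X]-1)<0$.

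The part of highest weight in the Hodge realisation of a non-empty variety $X$ is a sum of copies of $\Q(-\dim X)$, one for each irreducible component of maximal dimension. So $\dim X=\Delta$, and only one component has this dimension. By deformation theory (\cite{Kol96}, theorem II.1.7), every component through a point $\varphi$ has dimension at least $\chi(\scrC,\varphi^*T_V(-\scrS))=\Delta$. Thus $X$ is irreducible.
\end{proof}

\end{document}
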